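\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}

\begin{document}

\title[Standards of multidimensional versions]{A characterization of the standards of multidimensional versions of random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random vector $X$ in $\R^n$ is an $n$-dimensional version of a random variable $Y$, with standard $\gamma$, if $(a,X)$ has the law of $\gamma(a)Y$ for every $a$. Eaton asked which functions are standards. Embedding in $L_p$ for some $0<p\le 2$ is sufficient (L\'evy), and embedding in $L_0$ is necessary (Koldobsky). We give a necessary and sufficient condition: the quadratic forms of the kernels $\exp(-t\gamma(x-y)^2)$ must obey a one-sided maximum principle in $t$. The proof rests on a dichotomy. Either constants are the only continuous positive definite functions of $\gamma$, or every compactly supported $C^{2n+1}$ function of $\gamma$ becomes positive definite after a change in an arbitrarily small neighborhood of the origin. We also prove that, for $0<p<2$, an $n$-dimensional space embeds in $L_p$ if and only if $(1-\|x\|^p)_+^\delta$ is positive definite, where $\delta$ depends only on $n$ and $p$. This extends P\'olya's criterion to all finite dimensional subspaces of $L_p$. A form of the characterization holds in normed spaces of any dimension.
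\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $Y$ be a random variable with $P\{Y=0\}<1$. A random vector $X$ in $\R^n$ is an {\it $n$-dimensional version} of $Y$ if, for each $a\in\R^n$, the scalar product $(a,X)$ is distributed as $\gamma(a)Y$, where $\gamma(a)>0$ for $a\ne0$. The function $\gamma$ is the {\it standard} of $X$. These notions are due to Eaton [E], who asked for a description of all versions and of all standards.

A standard is always even, continuous and homogeneous of degree one, so it is the Minkowski functional $\|\cdot\|_K$ of an origin symmetric star body $K$; see [M3], [K3]. Let $\Phi(K)$ be the class of continuous functions $f:[0,\infty)\to\R$ for which $f(\|\cdot\|_K)$ is positive definite on $\R^n$. By Bochner's theorem, the versions with standard $\|\cdot\|_K$ correspond to the non-constant $f\in\Phi(K)$ with $f(0)=1$. We define $\Phi(E)$ in the same way for a normed space $E$. All embeddings below are isometric.

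The classical examples are stable vectors. For $0<p\le2$, the function $\exp(-\|\cdot\|_K^p)$ is positive definite exactly when $(\R^n,\|\cdot\|_K)$ embeds in $L_p$ (L\'evy [Le]; Bretagnolle, Dacunha-Castelle and Krivine [BDK]). Schoenberg's question [S1] about the spaces $\ell_q^n$, $q>2$, was answered by Misiewicz [M2] and Koldobsky [K1]. For $n\ge3$ these spaces admit no non-constant $f$ at all; see [M2], [Z1] and the account in [K3]. The whole class was found for $\ell_2^n$ by Schoenberg [S2], and for $\ell_1^n$ by Cambanis, Keener and Simons [CKS].

Misiewicz [M1] conjectured that every standard comes from a subspace of some $L_p$, $0<p\le2$. The strongest general result we know is the theorem of Koldobsky [K3], conjectured by Lisitsky [Li]: if $\|\cdot\|_K$ is a standard, then the space embeds in $L_0$. This means that the Fourier transform of $\ln\|\cdot\|_K$ is non-positive away from the origin [KKYY]. The condition is not sufficient. For instance, it holds for every three dimensional normed space [KKYY], including $\ell_\infty^3$.

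Our main result characterizes standards. For $q>0$, points $x_1,\dots,x_m$ and real numbers $c_1,\dots,c_m$, put
\begin{equation}\label{Q}
Q(t)=\sum_{i,j=1}^m c_ic_j\exp\big(-t\|x_i-x_j\|^q\big),\qquad t>0.
\end{equation}

\begin{df}
The function $\|\cdot\|$ satisfies the maximum principle with exponent $q$ if there is a constant $C\ge0$ such that, for all $m$ and all choices of $x_i$ and $c_i$,
\begin{equation}\label{mp}
-Q(1)\le C\,\sup_{t>0}Q(t).
\end{equation}
\end{df}

\begin{theorem}\label{main}
Let $K$ be an origin symmetric star body in $\R^n$, and fix any $q>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\|\cdot\|_K$ is the standard of an $n$-dimensional version.
\item[(ii)] $\|\cdot\|_K$ satisfies the maximum principle with exponent $q$.
\item[(iii)] $\Phi(K)$ contains a non-zero function with compact support.
\item[(iv)] For every $a>0$ and every compactly supported real function $h\in C^{2n+1}[0,\infty)$, there is $f\in\Phi(K)$ with $f=h$ on $[a,\infty)$.
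\end{itemize}
\end{theorem}

Condition (ii) involves only the norm and one explicit kernel, which may be taken Gaussian. For $q\le 2$, inequality (\ref{mp}) with $C=0$ is the classical criterion for embedding in $L_q$. Thus standards are obtained by allowing a constant in that criterion, and the exponent then ceases to matter. Condition (iv) concerns the other half of Eaton's problem: if $\Phi(K)$ is non-trivial, then its smooth compactly supported elements are subject to no restriction away from the origin. In particular, every standard has versions that are not mixtures of stable vectors.

For subspaces of $L_p$ we can make these versions explicit. P\'olya's criterion [P] rests on the positive definiteness of $(1-|t|)_+$. The question of when $(1-\|x\|^p)_+^\delta$ is positive definite is known as the Kuttner--Golubov problem, after [Ku], [Go]. For $p=1$ the answer is $\delta\ge(n+1)/2$ for $\ell_2^n$ (see Askey [A]) and $\delta\ge 2n-1$ for $\ell_1^n$ (Berens and Xu [BX]). Richards [R] and Gneiting [Gn] studied P\'olya type conditions for $\ell_q^n$. Zastavnyi [Z2] considered general homogeneous functions and related the problem to Schoenberg's; see also [ZM]. Embedding in $L_p$ is easily seen to be necessary. To our knowledge, its sufficiency has been available only for special classes of norms.

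\begin{theorem}\label{askey}
For $0<p<2$ there is a number $\delta(n,p)$ such that the following are equivalent for every origin symmetric star body $K$ in $\R^n$.
\begin{itemize}
\item[(i)] $(\R^n,\|\cdot\|_K)$ embeds in $L_p$.
\item[(ii)] $(1-\|x\|_K^p)_+^\delta$ is positive definite for some $\delta>0$.
\item[(iii)] $(1-\|x\|_K^p)_+^\delta$ is positive definite for every $\delta\ge\delta(n,p)$.
\end{itemize}
For $p\ge2$ this function is never positive definite.
\end{theorem}

In an infinite dimensional Banach space every $f\in\Phi(E)$ is a mixture of Gaussians [CR], so compact support is impossible. The criterion survives for small exponents.

\begin{theorem}\label{inf}
Let $E\ne\{0\}$ be a real normed space of any dimension. The class $\Phi(E)$ contains a non-constant function if and only if the norm satisfies the maximum principle with some exponent $q>0$. In that case it does so with all sufficiently small exponents.
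\end{theorem}

The sufficiency of (\ref{mp}) is a minimax argument. The work lies in its necessity, and in producing positive definite functions for a norm about which almost nothing is known. Our tool is an exact formula (Lemma \ref{id}) that expands a function of the norm over bases chosen greedily from a L\'evy measure. The choice is the column pivoting of numerical linear algebra [BG]. The formula is related to the splitting into large and small jumps used for stable densities in [W], [BS]. Making a signed measure positive by convolving it with a positive one, which is how (\ref{mp}) should be read, goes back to Ruzsa and Sz\'ekely [RS].

We do not find the smallest $\delta(n,p)$. We neither use nor settle the conjecture of Misiewicz, which in our terms asks whether (\ref{mp}) forces $C=0$ for some $q$. The last section contains a P\'olya type criterion and a short derivation of the theorem of [K3].

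\section{Proof of Theorems \ref{main} and \ref{askey}}

We write $|\cdot|$ for the Euclidean norm, $\hat u(\xi)=\int u(x)e^{-i(x,\xi)}dx$, and $\|g\|_{C^m}=\max_{j\le m}\sup|g^{(j)}|$. A continuous compactly supported function with $\hat u\ge0$ is positive definite. The cone $\Phi(K)$ is closed under products, dilations, mixtures and continuous pointwise limits.

\begin{df}
Let $0<p<2$. A Borel measure $\Lambda$ on $\R^n\setminus\{0\}$ is $p$-admissible if
\begin{itemize}
\item[(A1)] $\int\min(1,|v|^2)\,d\Lambda(v)<\infty$;
\item[(A2)] $\Lambda\{v:(x,v)\ne0\}=\infty$ for every $x\ne0$;
\item[(A3)] $\Lambda(A)\le\lambda^p\Lambda(\lambda A)$ for all Borel sets $A$ and all $\lambda\ge1$.
\end{itemize}
\end{df}

For such a measure put
$$\psi(x)=\int\big(1-e^{-(x,v)^2/2}\big)\,d\Lambda(v).$$
This function is continuous. By (A2) and Fatou's lemma, it tends to infinity as $|x|\to\infty$. Both theorems will follow from the next statement.

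\begin{pr}\label{key}
Let $0<p<2$ and $k=\lfloor n(1+p)\rfloor+1$. There are constants $\delta(n,p)$ and $C(n,p)$ such that the following holds for every $p$-admissible $\Lambda$.
\begin{itemize}
\item[(a)] The function $(1-\psi)_+^\delta$ is positive definite for all $\delta\ge\delta(n,p)$.
\item[(b)] Let $u=(1-\psi)_+^{\delta(n,p)}$. If a real function $g\in C^{n+k}[0,\infty)$ vanishes on $[1/2,\infty)$ and $r\ge1$, then
$$g(\psi(x))+C(n,p)\,\|g\|_{C^{n+k}}\,r^n u(rx)$$
is positive definite.
\end{itemize}
\end{pr}

Until the end of its proof, $c$ and $C$ denote positive constants that depend only on $n$ and $p$.

Let $B=(v_1,\dots,v_n)$ be a basis of $\R^n$, viewed also as the matrix with these columns. Put $V_0=\{0\}$, $V_i=\operatorname{span}(v_1,\dots,v_i)$, $R_0=\R^n$, and
$$R_i=\{v\in R_{i-1}:\ \operatorname{dist}(v,V_{i-1})\le\operatorname{dist}(v_i,V_{i-1})\}.$$
We call $B$ {\it greedy} if $v_i\in R_{i-1}$ for all $i$, and we denote the set of greedy bases by $\G$. The set $R_B=R_n$ is a symmetric convex body. If $B\in\G$, then $2B\in\G$ and $R_{2B}=2R_B$. For $B\in\G$ define
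$$L_B=\Lambda(\R^n\setminus R_B),\qquad m_B=\int_{R_B}|B^{-1}v|^2\,d\Lambda(v),$$
$$\varphi_B(y)=\int_{R_B}\big(1-e^{-(y,B^{-1}v)^2/2}\big)\,d\Lambda(v).$$
Let $\Lambda^n$ be the $n$-fold product measure.

\begin{lemma}\label{id}
For every Borel function $G\ge0$ and every $x\in\R^n$,
\begin{multline}\label{ident}
\int_{\G}e^{-|B^Tx|^2/2}\,G\big(L_B+\varphi_B(B^Tx)\big)\,d\Lambda^n(B)\\
=\frac1{(n-1)!}\int_0^\infty G(\psi(x)+s)\,s^{n-1}ds.
\end{multline}
\end{lemma}

\begin{proof}
Fix $x$ and write $\omega(v)=e^{-(x,v)^2/2}$. For a Borel set $R$ containing a neighborhood of the origin, put
$$\Psi(R)=\Lambda(\R^n\setminus R)+\int_R(1-\omega)\,d\Lambda<\infty.$$
Then $\Psi(R_0)=\psi(x)$ and $\Psi(R_B)=L_B+\varphi_B(B^Tx)$.

Let $V$ be a proper subspace, $d(v)=\operatorname{dist}(v,V)$, and $R(s)=R\cap\{d\le s\}$ for $s>0$. We have
$$\Psi(R(s))=\Psi(R)+M(s),\qquad M(s)=\int_{R\cap\{d>s\}}\omega\,d\Lambda.$$
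The sets $\{d=\lambda s\}$, $\lambda\ge1$, are disjoint and lie in a set of finite measure. So (A3) gives $\Lambda\{d=s\}=0$, and $M$ is continuous. Clearly $M(\infty)=0$. Since $\Psi(R(s))\ge\Lambda\{d>s\}$, condition (A2) gives $M(0+)=\infty$. Therefore the map $v\mapsto M(d(v))$ carries the measure $\omega\,d\Lambda$ on $R\setminus V$ to Lebesgue measure on $[0,\infty)$, and
$$\int_{R\setminus V}G\big(\Psi(R(d(v)))\big)\,\omega(v)\,d\Lambda(v)=\int_0^\infty G(\Psi(R)+s)\,ds.$$

A basis is greedy exactly when $v_i\in R_{i-1}\setminus V_{i-1}$ for all $i$. Also $e^{-|B^Tx|^2/2}=\prod_i\omega(v_i)$. Integrate over $v_n,v_{n-1},\dots,v_1$ in turn, using the last formula with $R=R_{i-1}$ and $V=V_{i-1}$. The left-hand side of (\ref{ident}) becomes the integral of $G(\psi(x)+s_1+\dots+s_n)$ over $[0,\infty)^n$, which is the right-hand side.
\end{proof}

The next lemma is where we use $p<2$.

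\begin{lemma}\label{geo}
Let $B\in\G$. Then $|B^{-1}v|\le2^n$ on $R_B$, and
$$L_B-L_{2B}\ge c_0\,m_B$$
with $c_0=c_0(n,p)>0$. In particular, $m_B\le L_B/c_0$.
\end{lemma}

\begin{proof}
Since $B$ is greedy, every $v_j$ belongs to $R_B$. Let $v=\sum a_jv_j\in R_B$. Comparing distances to $V_{n-1}$, we get $|a_n|\le1$. Then $v-a_nv_n\in2R_B\cap V_{n-1}$, so $|a_{n-1}|\le2$. Continuing, we get $|a_{n-i}|\le2^i$, which gives the first claim.

For $i\ge0$ let $S_i=2^{-i}R_B\setminus2^{-i-1}R_B$. On $S_i$ we have $|B^{-1}v|\le2^{n-i}$. By (A3),
$$\Lambda(S_i)\le2^{p(i+1)}\Lambda(2R_B\setminus R_B)=2^{p(i+1)}(L_B-L_{2B}).$$
Hence $m_B\le(L_B-L_{2B})\sum_{i\ge0}4^{n-i}2^{p(i+1)}$, and the series converges.
\end{proof}

For a bounded continuous real function $H$ on $[0,\infty)$ and $\tau>0$, put
$$T_B(H,\tau;\eta)=\int_{\R^n}e^{-|y|^2/2}H(\tau\varphi_B(y))\,e^{-i(y,\eta)}dy.$$
This is a real number, because $\varphi_B$ is even.

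Let $g\in C^n[0,\infty)$ have compact support, and put $G=(-1)^ng^{(n)}$. By Taylor's formula, the right-hand side of (\ref{ident}) is then $g(\psi(x))$. With $|G|$ in place of $G$, it is a bounded compactly supported function of $x$. So Fubini's theorem applies, and the substitution $y=B^Tx$ gives
\begin{equation}\label{ft}
\widehat{g(\psi)}(\xi)=\int_{\G}T_B\big(G(L_B+\cdot),1;B^{-1}\xi\big)\,\frac{d\Lambda^n(B)}{|\det B|}.
\end{equation}
Put $\G_1=\{B\in\G:L_B<1\}$. We note that
\begin{equation}\label{fin}
\int_{\G_1}\frac{d\Lambda^n(B)}{|\det B|}<\infty.
\end{equation}
To see this, integrate (\ref{ident}) over $x$ with $G=1_{[0,2]}$, and use that $\varphi_B(y)\le m_B|y|^2/2\le|y|^2/(2c_0)$ for $B\in\G_1$.

\begin{lemma}\label{term}
Let $B\in\G$ and $\tau>0$.
\begin{itemize}
\item[(a)] $|T_B(H,\tau;\eta)|\le C\|H\|_{C^k}(1+\tau m_B)^k(1+|\eta|)^{-k}$ for $H\in C^k$.
\item[(b)] If $H(s)=e^{-s}$, then $T_B(H,\tau;\eta)\ge\exp\big(-(|\eta|^2+\tau m_B)/2\big)$.
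\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $w=B^{-1}v$ with $v\in R_B$, so that $|w|\le2^n$. The first order derivatives of $e^{-(y,w)^2/2}$ in $y$ are bounded by $|w|^2|y|$. Those of orders $2,\dots,k$ are bounded by $C|w|^2$. Hence $|\partial^\alpha\varphi_B(y)|\le Cm_B(1+|y|)$ for $1\le|\alpha|\le k$. By the chain rule, all derivatives of $e^{-|y|^2/2}H(\tau\varphi_B(y))$ of order at most $k$ are bounded by
$$C\|H\|_{C^k}(1+\tau m_B)^ke^{-|y|^2/4}.$$
Now integrate by parts.

(b) The function $e^{-\tau\varphi_B}$ is the characteristic function of a symmetric infinitely divisible vector $Z$. Its L\'evy measure is the image of $\tau\Lambda|_{R_B}\otimes N(0,1)$ under $(v,s)\mapsto sB^{-1}v$, so $\Ex|Z|^2=\tau m_B$. We have $T_B=(2\pi)^{n/2}\,\Ex\,e^{-|\eta-Z|^2/2}$, and Jensen's inequality finishes the proof.
\end{proof}

Let $\delta>k$ and $\theta_0=k/c_0$. For $B\in\G_1$ put
$$W_B=(1-L_B)^\delta,\qquad \tau_B=\frac{\delta}{1-L_B},\qquad \theta_B=\tau_Bm_B.$$
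Fix $\xi\in\R^n$. Define two functions that vanish outside $\G_1$, and on $\G_1$ are given by
$$I_1(B)=\frac{W_B\,(1+\theta_B)^k}{|\det B|\,(1+|B^{-1}\xi|)^k},\qquad
I_2(B)=\frac{W_B}{|\det B|}\,1_{\{\theta_B\le\theta_0,\ |B^{-1}\xi|\le1\}}.$$
The first will bound an error term and the second a main term. They cannot be compared at a single basis, but they can be compared along its dilates.

\begin{lemma}\label{comp}
We have $\int I_1\,d\Lambda^n\le C\int I_2\,d\Lambda^n<\infty$, with $C$ independent of $\delta$, $\xi$ and $\Lambda$.
\end{lemma}

\begin{proof}
Finiteness follows from (\ref{fin}). Let $B\in\G_1$. By Lemma \ref{geo},
$$1-L_{2B}\ge(1-L_B)(1+c_0\theta_B/\delta).$$
Since $(1+t/\delta)^\delta$ increases with $\delta$ for $t\ge0$, we get
\begin{equation}\label{gain}
W_{2B}\ge W_B\,(1+\theta_B/\theta_0)^k.
\end{equation}
In particular, $W_{2B}\ge2^kW_B$ whenever $\theta_B>\theta_0$.

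Let $i\ge1$ be the least integer with $2^i\ge|B^{-1}\xi|$. Then $2^i\le2(1+|B^{-1}\xi|)$. Let $j\ge i$ be the least integer with $\theta_{2^jB}\le\theta_0$. It exists, since otherwise $W_{2^jB}$ would tend to infinity, while $W\le1$. By (\ref{gain}),
$$W_{2^jB}\ge2^{k(j-i)}W_{2^iB}\ge2^{k(j-i)}W_{2B}\ge c\,2^{k(j-i)}W_B(1+\theta_B)^k.$$
The basis $2^jB$ satisfies both conditions in the definition of $I_2$, and its determinant is $2^{nj}\det B$. Hence $I_2(2^jB)\ge c\,2^{(k-n)j}I_1(B)$. It follows that, for every $B$,
$$I_1(B)\le C\sum_{j\ge1}2^{-(k-n)j}I_2(2^jB).$$
By (A3), $\int I_2(2^jB)\,d\Lambda^n(B)\le2^{npj}\int I_2\,d\Lambda^n$. Since $k-n>np$, the resulting series converges.
\end{proof}

\noindent{\bf End of the proof of Proposition \ref{key}.}
Take $g(s)=(1-s)_+^{\delta+n}$ in (\ref{ft}). Then $G(s)=b_\delta(1-s)_+^\delta$ with $b_\delta=(\delta+1)\cdots(\delta+n)$, and only the bases from $\G_1$ contribute. Put
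$$D_\delta(s)=(1-s/\delta)_+^\delta-e^{-s},\qquad \varepsilon_\delta=\|D_\delta\|_{C^k}.$$
Each derivative of $(1-s/\delta)_+^\delta$ of order at most $k$ is monotone and converges pointwise on $[0,\infty]$ to the corresponding derivative of $e^{-s}$. The convergence is therefore uniform, and $\varepsilon_\delta\to0$ as $\delta\to\infty$.

For $B\in\G_1$ we have
$$(1-L_B-\varphi_B)_+^\delta=W_B\big(e^{-\tau_B\varphi_B}+D_\delta(\tau_B\varphi_B)\big).$$
Apply Lemma \ref{term}(b) to the first summand and Lemma \ref{term}(a) to the second. We get
$$b_\delta^{-1}\,\widehat{g(\psi)}(\xi)\ge e^{-(1+\theta_0)/2}\int I_2\,d\Lambda^n-C\varepsilon_\delta\int I_1\,d\Lambda^n.$$
By Lemma \ref{comp}, there is $\delta_0=\delta_0(n,p)>k$ such that the right-hand side is at least $c\int I_1\,d\Lambda^n$ for all $\delta\ge\delta_0$. This proves (a) with $\delta(n,p)=\delta_0+n$.

To prove (b), put
$$J(\xi)=\int_{\{B\in\G:\ L_B\le1/2\}}\frac{d\Lambda^n(B)}{|\det B|\,(1+|B^{-1}\xi|)^k}.$$
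If $L_B\le1/2$, then $W_B\ge2^{-\delta}$. So the estimate just proved, with $\delta=\delta_0$, gives $\hat u\ge cJ$.

Now let $g$ be as in (b). In (\ref{ft}) only the bases with $L_B\le1/2$ contribute, and for them $m_B\le C$ by Lemma \ref{geo}. By Lemma \ref{term}(a), for $r\ge1$,
$$|\widehat{g(\psi)}(\xi)|\le C\|g\|_{C^{n+k}}J(\xi)\le C\|g\|_{C^{n+k}}J(\xi/r)\le C'\|g\|_{C^{n+k}}\,\hat u(\xi/r).$$
It remains to note that $\hat u(\xi/r)$ is the Fourier transform of $r^nu(rx)$. \qed

\bigbreak
\noindent{\bf Proof of Theorem \ref{askey}.}
Suppose that the space embeds in $L_p$, $0<p<2$. Then $\|x\|_K^p=\int_{S^{n-1}}|(x,\zeta)|^p\,d\sigma(\zeta)$ for a finite measure $\sigma$; see [K2, Ch.~6]. Let $\Lambda$ be the image of $r^{-1-p}dr\,d\sigma(\zeta)$ under $(r,\zeta)\mapsto r\zeta$, $r>0$. This measure is $p$-admissible, and $\psi$ is a positive multiple of $\|\cdot\|_K^p$. After normalizing $\Lambda$, Proposition \ref{key}(a) gives (iii). Clearly (iii) implies (ii).

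Suppose that (ii) holds for some $p>0$. Then the functions $(1-\|x\|_K^p/(m\delta))_+^{m\delta}$, $m=1,2,\dots$, are positive definite, and so is their limit $\exp(-\|x\|_K^p)$. Hence $p\le2$ and the space embeds in $L_p$. Finally, $p=2$ is impossible. Indeed, the Fourier transform of $(1-t^2)_+^\delta$ on the line is a multiple of $|s|^{-\delta-1/2}J_{\delta+1/2}(|s|)$, and the Bessel function changes sign. \qed

\bigbreak
We turn to Theorem \ref{main}. The next lemma holds, with the same proof, for $\|\cdot\|_K$ and for the norm of any non-zero normed space. We write $\Phi$ for the corresponding class.

\begin{lemma}\label{dual}
Let $q>0$.
\begin{itemize}
\item[(a)] Suppose that, for some finite positive measure $\lambda$ on $[0,\infty)$,
\begin{equation}\label{mix}
e^{-t^q}+\int e^{-st^q}\,d\lambda(s)\ \in\ \Phi.
\end{equation}
Then the maximum principle with exponent $q$ holds.
\item[(b)] If the maximum principle with exponent $q$ holds, then $\Phi$ contains a non-constant function.
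\end{itemize}
\end{lemma}

\begin{proof}
(a) By positive definiteness, $Q(1)+\int Q\,d\lambda\ge0$. This gives (\ref{mp}) with $C$ equal to the mass of $\lambda$.

(b) Every function (\ref{Q}) extends continuously to $[0,\infty]$. Let $\mathcal Q$ be the closure in $C[0,\infty]$ of the set of those $Q$ for which $\sum c_i=0$. It is a cone, and all its elements satisfy (\ref{mp}).

We check that $\mathcal Q$ is convex. Let $Q$ and $Q'$ come from the systems $(x_i,c_i)$ and $(y_j,c'_j)$. Take $\|z\|=1$, and join the first system with $(y_j+Rz,c'_j)$. The resulting function is
$$Q(t)+Q'(t)+2\sum_{i,j}c_ic'_j\exp\big(-t\|x_i-y_j-Rz\|^q\big).$$
As $R\to\infty$, we have $\|x_i-y_j-Rz\|/R\to1$. So each exponential differs from $\exp(-tR^q)$ by $o(1)$, uniformly in $t$. Since $\sum_{i,j} c_ic'_j=0$, the last sum tends to zero uniformly, and $Q+Q'\in\mathcal Q$.

The probability measures on $[0,\infty]$ form a weak$^*$ compact convex set. By (\ref{mp}) and the minimax theorem [F], there is a positive measure $\lambda$ on $[0,\infty]$, of mass $C$, such that $Q(1)+\int Q\,d\lambda\ge0$ for all $Q\in\mathcal Q$.

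An atom of $\lambda$ at infinity can be discarded. To see this, replace each $x_i$ by $N$ nearby points with weights $c_i/N$, all new points being distinct. The new function takes the value $\sum c_i^2/N$ at infinity. Let the new points tend to the old ones, and then let $N\to\infty$. By dominated convergence, $Q(1)+\int_{[0,\infty)}Q\,d\lambda\ge0$.

Thus the continuous strictly decreasing function
$$f(t)=e^{-t^q}+\int_{[0,\infty)}e^{-st^q}\,d\lambda(s)$$
satisfies $\sum c_ic_jf(\|x_i-x_j\|)\ge0$ whenever $\sum c_i=0$. By Schoenberg's theorem [S1], $e^f\in\Phi$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) are clear, and (ii)$\Rightarrow$(i) is Lemma \ref{dual}(b). Assume (i), and let $X$ be a version of $Y$ with standard $\|\cdot\|_K$. We first build an admissible measure from $X$.

Put $p=1/(2n)$, so that $k=n+1$ and $n+k=2n+1$. Let $S$ be independent of $X$ and $Y$, with density $pr^{-1-p}$ on $[1,\infty)$. The function
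$$F_0(t)=\Ex\big(1-e^{-t^2S^2Y^2/2}\big)$$
tends to zero as $t\to0$. Choose $t_j>0$ with $F_0(t_j)\le2^{-j}$, $j\ge1$. Let $\Lambda$ be the sum of the laws of the vectors $t_jSX$, restricted to $\R^n\setminus\{0\}$. Then
$$\psi(x)=F(\|x\|_K),\qquad F(t)=\sum_jF_0(t_jt)=\int_{(0,\infty)}(1-e^{-st^2})\,d\kappa(s),$$
where $\kappa$ is an infinite measure and $F(1)\le1$. Consequently, $F$ is an increasing homeomorphism of $[0,\infty)$, and on $(0,\infty)$ it is infinitely smooth with $F'>0$.

The measure $\Lambda$ is $p$-admissible. Condition (A1) holds because $\psi$ is finite. Condition (A2) holds because each summand gives the set $\{v:(x,v)\ne0\}$ the measure $P\{Y\ne0\}>0$. Condition (A3) holds because, for $\lambda\ge1$, the density of $\lambda S$ is at most $\lambda^p$ times that of $S$. Multiplying $\Lambda$ by a constant, we may assume that $F(2)=1/2$.

By Proposition \ref{key}(a), the function $f_0=(1-F)_+^{\delta(n,p)}$ belongs to $\Phi(K)$. It is non-increasing, has compact support, and $f_0(0)=1$.

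Let $h\in C^{2n+1}[0,\infty)$ be constant on some interval $[0,b]$, $b>0$, and vanish on $[2,\infty)$. The function $g=h\circ F^{-1}$ is of class $C^{2n+1}$ and vanishes on $[1/2,\infty)$. Its norm is at most $\|h\|_{C^{2n+1}}$ times a constant depending on $n$, $b$ and $F$. By Proposition \ref{key}(b),
\begin{equation}\label{dom}
h+C_b\,\|h\|_{C^{2n+1}}\,r^nf_0(r\,\cdot)\in\Phi(K)\qquad\text{for all } r\ge1,
\end{equation}
where $C_b$ does not depend on $h$ or $r$.

We prove (iv). After a dilation, the given function $h$ vanishes on $[2,\infty)$. After a change on $[0,a]$, it also vanishes near zero. Now take $r$ in (\ref{dom}) so large that $f_0(r\,\cdot)$ vanishes on $[a,\infty)$.

We prove (ii). Let $U$ and $U'$ be independent positive random variables with $P\{U>t\}=f_0(t)$ and $P\{U'>t\}=e^{-t^q}$. The function $w(t)=P\{UU'>t\}$ can be written in two ways:
\begin{equation}\label{two}
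w(t)=\Ex\,f_0(t/U')=\Ex\exp(-U^{-q}t^q).
\end{equation}
The event $\{1/2\le U'\le1\}$ has positive probability. Average (\ref{dom}), with $b=1/2$ and $r=1/U'$, over this event. Then add the remaining part of the first expectation in (\ref{two}), which lies in $\Phi(K)$. We obtain a constant $C_1$ such that
\begin{equation}\label{dom2}
h+C_1\|h\|_{C^{2n+1}}\,w\in\Phi(K)
\end{equation}
for every $h\in C^{2n+1}$ that is constant on $[0,1/2]$ and vanishes on $[2,\infty)$.

Let $\chi\ge0$ be smooth and supported in $[1/2,2]$, with $\sum_{j\in\Z}\chi(2^{-j}s)=1$ for $s>0$. Then
$$e^{-t^q}=\sum_{j\in\Z}h_j(2^{-j}t),\qquad h_j(t)=\int_t^\infty\chi(s)\,q\,2^{jq}s^{q-1}\exp(-2^{jq}s^q)\,ds.$$
Each $h_j$ is allowed in (\ref{dom2}). The numbers $a_j=\|h_j\|_{C^{2n+1}}$ are $O(2^{-q|j|})$, so they are summable. Dilating (\ref{dom2}) and summing, we get
$$e^{-t^q}+C_1\sum_{j\in\Z}a_j\,w(2^{-j}t)\in\Phi(K).$$
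By the second expression in (\ref{two}), this function has the form (\ref{mix}). Lemma \ref{dual}(a) gives (ii). \qed

\section{Proof of Theorem \ref{inf}}

By Lemma \ref{dual}, it suffices to prove (\ref{mix}) for all small $q$ when $\Phi(E)$ is non-trivial. Proposition \ref{key} is not available here, and we use Wiener's lemma instead.

We regard functions of $t>0$ as functions of $u=\ln t$. Dilations become translations, and mixtures become convolutions. Let $\mathcal P$ be the cone of non-negative non-increasing elements of $\Phi(E)$. It contains the positive constants. It is closed under products, under convolution with non-negative integrable functions, and under uniformly convergent sums.

For a real function $b$ on $\R$, let $N(b)$ be the infimum of $\sup b_1+\sup b_2$ over all decompositions $b=b_1-b_2$ with $b_1,b_2\in\mathcal P$. For a complex function put $N(b)=N(\operatorname{Re}b)+N(\operatorname{Im}b)$. Then $N$ is countably subadditive, and
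$$\|b\|_\infty\le N(b),\qquad N(bb_*)\le N(b)N(b_*),\qquad N(\sigma*b)\le2\|\sigma\|_1N(b).$$

\begin{lemma}\label{low}
There are $\eta>0$ and $C$ such that $N(b)\le C(\|b\|_\infty+\|b'\|_1)$ for every smooth bounded function $b$ with $b'\in L_1$ and $\operatorname{supp}\widehat{b'}\subset[-2\eta,2\eta]$.
\end{lemma}

\begin{proof}
Take a non-constant $f\in\Phi(E)$ with $f(0)=1$. Then $f(|t|)$ is the characteristic function of a random variable $Y$ with $P\{Y\ne0\}>0$. A Gaussian mixture of dilates of $f$ equals $\Ex\exp(-t^2Y^2/2)$. So $\mathcal P$ contains a smooth strictly decreasing function $f_1$.

The derivative $f_1'$, taken in $u$, is integrable and has a non-zero integral. By Wiener's lemma, there are $\eta>0$ and $\sigma\in L_1$ with $\hat\sigma\,\widehat{f_1'}=1$ on $[-2\eta,2\eta]$. For $b$ as in the statement, $b'=b'*\sigma*f_1'$. Hence $b-(b'*\sigma)*f_1$ is a constant, of modulus at most $\|b\|_\infty+\|b'\|_1\|\sigma\|_1$. The estimate follows.
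\end{proof}

Products allow us to reach high frequencies at an exponential cost.

\begin{lemma}\label{high}
There is $\beta>0$ with the following property. Let $b$ be smooth and bounded, with $b'\in L_1$. Suppose that $\widehat{b'}$ is smooth, and that it and its first derivative are $O(e^{-\beta'|s|})$ for some $\beta'>\beta$. Then $N(b)<\infty$.
\end{lemma}

\begin{proof}
Choose a Schwartz function $a\ge0$ such that $a(0)=1$, $a(u)<1$ for $u\ne0$, and $\operatorname{supp}\hat a\subset[-\eta,\eta]$. By Lemma \ref{low}, $N(ae^{isu})\le C$ for $|s|\le\eta$.

The probability densities $a_m=a^m/\int a^m$ have first absolute moments tending to zero. Hence there is $m_0\ge1$ such that $|\hat a_m|\ge1/2$ and $|(\hat a_m)'|\le1/2$ on $[-1,1]$ for all $m\ge m_0$. For $l\in\Z$ put $m(l)=m_0+\lceil|l|/\eta\rceil$ and $A_l=a_{m(l)}e^{ilu}$. Since $a^me^{ilu}=(ae^{ilu/m})^m$ and $\int a^m\ge c\,2^{-m}$, we have
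$$N(A_l)\le Ce^{\beta|l|}$$
for some $\beta>0$ that does not depend on $b$.

Let $\chi_0$ be smooth, supported in $[-2\eta,2\eta]$ and equal to $1$ on $[-\eta,\eta]$. Let $\chi$ be smooth and supported in $[-1,1]$, with $\sum_l\chi(s-l)=1$. Define $\sigma_l$ by
$$\hat\sigma_l(s)=\frac{(1-\chi_0(s))\,\chi(s-l)\,\widehat{b'}(s)}{is\,\hat a_{m(l)}(s-l)}.$$
By the Cauchy--Schwarz inequality and Plancherel's theorem,
$$\|\sigma_l\|_1\le C\big(\|\hat\sigma_l\|_2+\|(\hat\sigma_l)'\|_2\big)=O(e^{-\beta'|l|}).$$
Therefore $\sum_lN(\sigma_l*A_l)<\infty$. The function $b-\sum_l\sigma_l*A_l$ is bounded, and its derivative has Fourier transform $\chi_0\widehat{b'}$. Lemma \ref{low} applies to it, and so $N(b)<\infty$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{inf}.}
Let $q<1/\beta$. In the variable $u$, the function $e^{-t^q}$ becomes $h(u)=\exp(-e^{qu})$. Put $\rho=-h'$ and $b=h+h'$. Then $\rho$ is a positive probability density, and
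$$\widehat{b'}(s)=-(1+is)\,\Gamma(1-is/q).$$
By Stirling's formula, this function and its derivative are $O(e^{-|s|/q})$. By Lemma \ref{high}, $b=b_1-b_2$ with $b_1,b_2\in\mathcal P$.

Let $\omega(u)=e^{-u}1_{\{u>0\}}$. Then $h=\omega*b$, so $h+\omega*b_2\in\Phi(E)$. Since $\omega(u-v)\ge e^{-1}\omega(u)$ for $-1\le v\le0$, we have $\omega\le C\,\omega*\rho$ for some $C$. Adding $(C\,\omega*\rho-\omega)*b_2\in\Phi(E)$, we obtain
$$h+C\,\omega*\rho*b_2\in\Phi(E).$$
Finally, $\rho*b_2=b_2(+\infty)+\nu*h$, where $\nu=-db_2$ is a finite positive measure. So the last displayed function has the form (\ref{mix}). \qed

\section{Examples}

It is shown in [BDK] that, for the infinite dimensional space $\ell_p$ with $0<p\le2$, a continuous function $g(\|x\|^p)$ is positive definite only if $g$ is completely monotone. In dimension $n$, finitely many of these sign conditions suffice, and their number is the same for all subspaces of $L_p$.

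\begin{co}
Let $0<p<2$, and let $m\ge\delta(n,p)+1$ be an integer. Suppose that $g$ is continuous and non-constant on $[0,\infty)$, that $g(0)=1$, and that $(-1)^jg^{(j)}\ge0$ on $(0,\infty)$ for $0\le j\le m$. Then $g(|t|^p)$ is the characteristic function of a random variable $Y$, and the norm of every $n$-dimensional subspace of $L_p$ is the standard of a version of $Y$.
\end{co}

\begin{proof}
By Williamson's theorem [Wi], $g(s)=\int(1-rs)_+^{m-1}d\nu(r)$ for a probability measure $\nu$ on $[0,\infty)$. Apply Theorem \ref{askey}.
\end{proof}

The values of $p$ for which $\ell_q^n$ embeds in $L_p$ are known from the solution of Schoenberg's problem; see [K2, Ch.~6]. Theorem \ref{askey} therefore gives the following list.

\begin{co}
Let $n\ge2$, $0<q\le\infty$ and $p>0$. The function $(1-\|x\|_q^p)_+^\delta$ is positive definite on $\R^n$ for some $\delta>0$ in exactly two cases:
\begin{itemize}
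\item[(a)] $q\le2$, $p\le q$ and $p<2$;
\item[(b)] $q>2$, $n=2$ and $p\le1$.
\end{itemize}
\end{co}

Theorem \ref{main} also contains the theorem of [K3], with a strict inequality.

\begin{co}\label{log}
If $\|\cdot\|_K$ is a standard, then away from the origin the Fourier transform of $-\ln\|\cdot\|_K$ is a locally integrable function, bounded below by $c|\xi|^{-n}$ for some $c>0$. In particular, $(\R^n,\|\cdot\|_K)$ embeds in $L_0$.
\end{co}

\begin{proof}
Let $f\in\Phi(K)$ have compact support, with $f(0)=1$. Replacing $f$ by $f^2$, we may assume that $0\le f\le1$. The Fourier transform $\varrho$ of $f(\|\cdot\|_K)$ is continuous and non-negative, and $\varrho(0)>0$. For $x\ne0$,
$$\int_\varepsilon^\infty\big(f(t\|x\|_K)-f(t)\big)\frac{dt}t=\int_{\varepsilon\|x\|_K}^{\varepsilon}f(t)\frac{dt}t.$$
This expression is bounded in modulus by $|\ln\|x\|_K|$, and it tends to $-\ln\|x\|_K$ as $\varepsilon\to0$.

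Let $\phi\ge0$ be a test function with compact support in $\R^n\setminus\{0\}$, so that $\int\hat\phi=0$. Integrate the identity against $\hat\phi$ and let $\varepsilon\to0$. By dominated and monotone convergence,
$$-\int_{\R^n}\ln\|x\|_K\,\hat\phi(x)\,dx=\int_{\R^n}\phi(\xi)\int_0^\infty\varrho(r\xi)\,r^{n-1}dr\,d\xi.$$
The inner integral is at least $c|\xi|^{-n}$. The last claim follows from [KKYY, Th.~3.1].
\end{proof}

The strict inequality has content in dimension three, where embedding in $L_0$ is automatic for norms. Let $K\subset\R^3$ be infinitely smooth, and let $A_{K,\xi}(t)$ be the area of its section by the plane $\{(x,\xi)=t\}$, $|\xi|=1$. The Fourier transform of $\ln\|\cdot\|_K$ at $\xi$ is a positive multiple of $A_{K,\xi}''(0)$; see [KKYY, Section 4]. By Corollary \ref{log}, $\Phi(K)$ is trivial as soon as $A_{K,\xi}''(0)=0$ for a single direction $\xi$. This covers, for example, the known case of $\ell_4^3$.

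\begin{thebibliography}{KKYY}

\bibitem[A]{A} R.~Askey, \textit{Radial characteristic functions}, Technical Report 1262, Mathematics Research Center, University of Wisconsin, 1973.

\bibitem[BX]{BX} H.~Berens and Y.~Xu, \textit{$l$-1 summability of multiple Fourier integrals and positivity}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997), 149--172.

\bibitem[BS]{BS} K.~Bogdan and P.~Sztonyk, \textit{Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian}, Studia Math. \textbf{181} (2007), 101--123.

\bibitem[BDK]{BDK} J.~Bretagnolle, D.~Dacunha-Castelle and J.~L.~Krivine, \textit{Lois stables et espaces $L_p$}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{2} (1966), 231--259.

\bibitem[BG]{BG} P.~Businger and G.~H.~Golub, \textit{Linear least squares solutions by Householder transformations}, Numer. Math. \textbf{7} (1965), 269--276.

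\bibitem[CKS]{CKS} S.~Cambanis, R.~Keener and G.~Simons, \textit{On $\alpha$-symmetric multivariate distributions}, J. Multivariate Anal. \textbf{13} (1983), 213--233.

\bibitem[CR]{CR} J.~P.~R.~Christensen and P.~Ressel, \textit{Norm dependent positive definite functions on $B$-spaces}, Lecture Notes in Math. \textbf{990}, Springer, 1983, 47--53.

\bibitem[E]{E} M.~Eaton, \textit{On the projections of isotropic distributions}, Ann. Statist. \textbf{9} (1981), 391--400.

\bibitem[F]{F} K.~Fan, \textit{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem[Gn]{Gn} T.~Gneiting, \textit{On $\alpha$-symmetric multivariate characteristic functions}, J. Multivariate Anal. \textbf{64} (1998), 131--147.

\bibitem[Go]{Go} B.~I.~Golubov, \textit{On Abel--Poisson type and Riesz means}, Anal. Math. \textbf{7} (1981), 161--184.

\bibitem[KKYY]{KKYY} N.~J.~Kalton, A.~Koldobsky, V.~Yaskin and M.~Yaskina, \textit{The geometry of $L_0$}, Canad. J. Math. \textbf{59} (2007), 1029--1049.

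\bibitem[K1]{K1} A.~Koldobsky, \textit{The Schoenberg problem on positive-definite functions}, St. Petersburg Math. J. \textbf{3} (1992), 563--570.

\bibitem[K2]{K2} A.~Koldobsky, \textit{Fourier analysis in convex geometry}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem[K3]{K3} A.~Koldobsky, \textit{Positive definite functions and multidimensional versions of random variables}, arXiv:0903.1433; see also \textit{Positive definite functions and stable random vectors}, Israel J. Math. \textbf{185} (2011), 277--292.

\bibitem[Ku]{Ku} B.~Kuttner, \textit{On the Riesz means of a Fourier series (II)}, J. London Math. Soc. \textbf{19} (1944), 77--84.

\bibitem[Le]{Le} P.~L\'evy, \textit{Th\'eorie de l'addition des variables al\'eatoires}, Gauthier-Villars, Paris, 1937.

\bibitem[Li]{Li} A.~Lisitsky, \textit{The Eaton problem and multiplicative properties of multivariate distributions}, Theory Probab. Appl. \textbf{42} (1997), 618--632.

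\bibitem[M1]{M1} J.~Misiewicz, \textit{On norm dependent positive definite functions}, Bull. Acad. Sci. Georgian SSR \textbf{130} (1988), 253--256.

\bibitem[M2]{M2} J.~Misiewicz, \textit{Positive definite functions on $\ell_\infty$}, Statist. Probab. Lett. \textbf{8} (1989), 255--260.

\bibitem[M3]{M3} J.~Misiewicz, \textit{Substable and pseudo-isotropic processes}, Dissertationes Math. \textbf{358} (1996).

\bibitem[P]{P} G.~P\'olya, \textit{Remarks on characteristic functions}, Proc. Berkeley Symposium on Mathematical Statistics and Probability, Univ. of California Press, 1949, 115--123.

\bibitem[R]{R} D.~St.~P.~Richards, \textit{Positive definite symmetric functions on finite dimensional spaces. I. Applications of the Radon transform}, J. Multivariate Anal. \textbf{19} (1986), 280--298.

\bibitem[RS]{RS} I.~Z.~Ruzsa and G.~J.~Sz\'ekely, \textit{Convolution quotients of nonnegative functions}, Monatsh. Math. \textbf{95} (1983), 235--239.

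\bibitem[S1]{S1} I.~J.~Schoenberg, \textit{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem[S2]{S2} I.~J.~Schoenberg, \textit{Metric spaces and completely monotone functions}, Ann. of Math. \textbf{39} (1938), 811--841.

\bibitem[W]{W} T.~Watanabe, \textit{Asymptotic estimates of multi-dimensional stable densities and their applications}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2851--2879.

\bibitem[Wi]{Wi} R.~E.~Williamson, \textit{Multiply monotone functions and their Laplace transforms}, Duke Math. J. \textbf{23} (1956), 189--207.

\bibitem[Z1]{Z1} V.~P.~Zastavnyi, \textit{Positive definite functions depending on the norm}, Russian J. Math. Phys. \textbf{1} (1993), 511--522.

\bibitem[Z2]{Z2} V.~P.~Zastavnyi, \textit{On positive definiteness of some functions}, J. Multivariate Anal. \textbf{73} (2000), 55--81.

\bibitem[ZM]{ZM} V.~P.~Zastavnyi and A.~D.~Manov, \textit{On the positive definiteness of some functions related to the Schoenberg problem}, Math. Notes \textbf{102} (2017), 325--337.

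\end{thebibliography}
\end{document}
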